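\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}
\title{Noise correlation functions of all orders\\ in hot non-Abelian plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the generating function of all correlators of the color noise in the effective theory for ultrasoft modes. It holds at leading order in the coupling for any stable colorless distribution of hard quarks and gluons. The known noise-noise correlator is its second cumulant in equilibrium. Out of equilibrium this correlator acquires a new term, already at leading logarithmic order. The higher even cumulants diverge as inverse powers of the magnetic cutoff, whereas the characteristic function is infrared finite.
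\end{abstract}

\maketitle

Color relaxation in the quark-gluon plasma and baryon number violation in the hot electroweak phase are both governed by slow gauge fields of long wavelength. At small gauge coupling $g$ and temperature $T$ one distinguishes hard particles with momenta $\sim T$, soft fields with momenta $\sim gT$, and ultrasoft fields with momenta $\sim g^2T$ \cite{review}. The last are beyond the reach of perturbation theory \cite{linde}. The soft fields can be eliminated, and they leave two terms in the kinetic equation for the hard particles: a collision integral and a random source.

B\"odeker \cite{bodeker1} identified this source as a product of two soft fluctuations. He computed its two-point function with logarithmic accuracy and discarded the higher connected functions by power counting. Arnold, Son and Yaffe \cite{asy} recovered the theory from the scattering of hard particles. Litim and Manuel obtained the noise from classical transport theory \cite{litim1} and from the entropy \cite{litim2}. Blaizot and Iancu \cite{blaizot} derived the collision kernel with full dynamical screening and fixed the noise by the fluctuation-dissipation theorem. The theory was then carried to next-to-leading logarithmic order \cite{nllo}. Markov and Markova \cite{markov} applied Kadomtsev's formula \cite{kadomtsev} to the collision term of \cite{blaizot} and found how the noise-noise correlator depends on the magnitudes of the hard momenta. In these works the noise is Gaussian and is evaluated near equilibrium. Recent studies address equilibrium fluctuations in relativistic kinetic theory \cite{rocha}, open effective theories with a colored environment \cite{abe}, and general positivity bounds on non-Gaussian noise \cite{amoretti}. We know of no calculation of the higher cumulants of the color noise.

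The work closest to ours in method is that of Feliachi and Bouchet \cite{feliachi}. For classical particles with a scalar long-range potential they expressed all cumulants of the noise in the Balescu-Lenard equation through a determinant, and established its detailed balance symmetry. Similar determinants occur in the counting statistics of electrons \cite{levitov} and of thermal photons \cite{beenakker}. We take from \cite{feliachi} the idea of treating the noise as a quadratic form in Gaussian fluctuations. The noise of that work comes from momentum transfer. Ours comes from color rotation, has no Abelian counterpart, and is dominated by unscreened magnetic fields.

Our aim is to find the complete statistics of the color noise, resolved in momentum, species and color channel, without assuming equilibrium or making the logarithmic approximation. We first derive the generating function, Eq.\,(\ref{main}). From it we obtain the extension (\ref{yy}) of the correlator of \cite{markov}, the higher cumulants (\ref{k2n}), the cutoff-free characteristic function (\ref{finite}), and a nonlinear form (\ref{sym}) of Kadomtsev's relation.

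The signature is $(+,-,-,-)$, and $\hbar=c=k_B=1$. The label $k=(s,{\bf k})$ combines the momentum with the species $s$, which includes helicity and flavor. We set
\[
\int_k=\sum_s\!\int\!\frac{d{\bf k}}{(2\pi)^3},\quad
\delta_{kk'}=(2\pi)^3\delta_{ss'}\delta^{(3)}({\bf k}-{\bf k}'),
\]
$\epsilon=|{\bf k}|$ and $v=(1,{\bf k}/\epsilon)$. The $SU(N_c)$ generators of species $s$ obey $\tr t^at^b=C\delta^{ab}$ with $C=C_s$, and $(T^a)^{bc}=-if^{abc}$. The background consists of colorless homogeneous occupation numbers $N(k)$. We write $h=N(1\pm N)>0$ for bosons and fermions, respectively. The deviation $\delta N$ of the color density matrix obeys the Vlasov equations \cite{review}
\begin{equation}
\begin{split}
&[v\cdot D,\delta N]+g\,F^{i\mu}v_\mu\,\frac{\partial N}{\partial k^i}=0,\\
&[D_\nu,F^{\nu\mu}]^a=g\!\int_k v^\mu\tr(t^a\delta N),
\end{split}
\label{vlasov}
\end{equation}
where $D_\mu=\partial_\mu+igA_\mu$.

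Following \cite{bodeker1}, we substitute $A\to A+a$ and $\delta N\to\delta N+\varphi$. The soft parts $a$ and $\varphi$ carry four-momenta $Q=(\omega,{\bf q})$ with $q=|{\bf q}|>\mu\gg g^2T\ln(1/g)$. Terms bilinear in them arise from the commutator and from the field strength. They give the ultrasoft kinetic equation the right-hand side
\begin{equation}
y(k,X)=-ig\,[v\cdot a,\psi],\qquad
\psi=\varphi-g\,{\bf a}\cdot\nabla_{\bf k}N .
\label{y}
\end{equation}

We use the standard leading-order approximations of \cite{bodeker1,litim1}. The soft parts obey the linearized equations, with corrections of relative order $g^2T/q$ and $q/T$. The free fluctuations of the hard particles are Gaussian, since a volume $q^{-3}$ contains many particles. Ultrasoft momenta and frequencies are neglected against soft ones, so that the noise is local. We also require the modes with $q>\mu$ to be stable. This holds for every isotropic $N$, but it restricts the anisotropy \cite{alm}. No assumption is made about the statistics of $y$ itself.

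The linearized kinetic equation reads $v\cdot\partial\psi=g\nabla(v\cdot a)\cdot\nabla_{\bf k}N$. Its solution is
\begin{equation}
\psi=\psi_0+g\,\frac{r\;v\cdot a}{v\cdot Q+i0},\qquad
r=-{\bf q}\cdot\nabla_{\bf k}N .
\label{psi}
\end{equation}
We expand in the modes ${\cal V}^{-1/2}e^{-iQ\cdot X}$ of a large four-volume ${\cal V}$. Different pairs $\pm Q$ are independent. The freely streaming part has the ideal gas covariance \cite{litim1,mrow}
\begin{equation}
\begin{split}
&\av{\tr(\tau\psi_0(k))\,[\tr(\tau'\psi_0(k'))]^*}\\
&\qquad=\tr(\tau\tau')\,h\,\delta_{kk'}\,2\pi\delta(v\cdot Q)
\end{split}
\label{free}
\end{equation}
for any Hermitian matrices $\tau,\tau'$.

In the Coulomb gauge $v\cdot a=\sum_p e_pa_p$. Here $e=(1,{\bf v}\cdot\boldsymbol{\varepsilon}_1,{\bf v}\cdot\boldsymbol{\varepsilon}_2)$, and $\boldsymbol{\varepsilon}_{1,2}$ are real orthonormal vectors transverse to ${\bf q}$. For a function $f(k)$, which may be a matrix with adjoint color indices, we define
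\[
\langle f\rangle_{pp'}=g^2\!\int_k 2\pi\delta(v\cdot Q)\,e_pe_{p'}f(k).
\]
This is a matrix of order $3(N_c^2-1)$, and we denote the trace of such matrices by $\Tr$. Inserting (\ref{psi}) into the field equation gives
\begin{equation}
\begin{split}
&Ka=j,\qquad j^b_p=g\!\int_k e_p\tr(t^b\psi_0),\\
&K=K_R+\tfrac{i}{2}\,\Gamma,\qquad\Gamma=\langle Cr\rangle .
\end{split}
\label{field}
\end{equation}
Here $K$ is the inverse retarded hard-loop propagator. Its part $K_R$ is real and symmetric, and $\Gamma$ comes from the pole in (\ref{psi}). For $|\omega|<q$, Eq.\,(\ref{free}) yields
\[
\av{jj^\dagger}=S\equiv\langle Ch\rangle>0,\quad
\av{aa^\dagger}=\Sigma\equiv K^{-1}S(K^\dagger)^{-1}.
\]

To describe all correlators at once, we take a bounded smooth Hermitian color matrix $\Lambda(k)$ and put
\[
Y=\int\! d^4X\!\int_k\tr(\Lambda y),
\]
\[
H(z)=\lim_{{\cal V}\to\infty}\frac{\ln\av{e^{zY}}}{\cal V}
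=\sum_{n\ge1}\kappa_n\frac{z^n}{n!}.
\]
Thus $\kappa_n$ is the coefficient of the space-time delta functions in the connected $n$-point function of $y$, contracted with $n$ matrices $\Lambda$. We introduce
\[
\Lambda_b=-i[\Lambda,t^b],\qquad M^{bc}=\tr(\Lambda_b\Lambda_c),
\]
\[
\lambda^a=C^{-1}\tr(\Lambda t^a),\qquad\lambda=\lambda^aT^a ,
\]
so that $\tr(\Lambda_bt^c)=iC\lambda^{bc}$. Equations (\ref{y}) and (\ref{psi}) give
\begin{equation}
Y=\sum_Q\biggl[a^\dagger u+ig^2\!\int_k
\frac{C\,(v\cdot a)^\dagger\lambda r\,(v\cdot a)}{v\cdot Q+i0}\biggr],
\label{Y1}
\end{equation}
where $u^b_p=g\int_ke_p\tr(\Lambda_b\psi_0)$.

Since $\lambda$ is antisymmetric, $(v\cdot a)^\dagger\lambda(v\cdot a)$ is odd under $Q\to-Q$. The ratio $r/v\cdot Q$ is even, so the principal value part of (\ref{Y1}) cancels. Each pair $\pm Q$ therefore contributes
\begin{equation}
Y_Q=a^\dagger u+u^\dagger a+a^\dagger\Gamma_\lambda a,\qquad
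\Gamma_\lambda=\langle C\lambda r\rangle .
\label{YQ}
\end{equation}
The field enters only through $v\cdot a$ at $v\cdot Q=0$. Hence $Y$ does not depend on the gauge of the soft field, and timelike modes, plasmons included, drop out.

With the notation $S_f=\langle Chf\rangle$, Eq.\,(\ref{free}) gives $\av{uj^\dagger}=iS_\lambda$ and $\av{uu^\dagger}=\langle hM\rangle$. The Gaussian vector $\eta=u-iS_\lambda S^{-1}j$ is uncorrelated with $j$, and so it is independent of $a$. Using $j=Ka$ we find
\[
Y_Q=a^\dagger\eta+\eta^\dagger a+a^\dagger{\cal A}a,\qquad
\av{\eta\eta^\dagger}={\cal B},
\]
with the Hermitian matrices
\begin{equation}
\begin{split}
{\cal A}&=\Gamma_\lambda+iS_\lambda S^{-1}K-iK^\dagger S^{-1}S_\lambda,\\
{\cal B}&=\langle hM\rangle-S_\lambda S^{-1}S_\lambda\ \ge0 .
\end{split}
\label{AB}
\end{equation}
The average of $e^{zY_Q}$ over $\eta$ is $\exp[a^\dagger(z{\cal A}+z^2{\cal B})a]$. The remaining average over the complex Gaussian vector $a$ is an inverse determinant. Summing its logarithm over the pairs $\pm Q$, we arrive at our principal result,
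\begin{equation}
H(z)=-\frac12\int_Q\ln\det\bigl[1-\Sigma\,(z{\cal A}+z^2{\cal B})\bigr].
\label{main}
\end{equation}
Here $\int_Q=\int d^4Q/(2\pi)^4$ runs over $|\omega|<q$ and $q>\mu$. The averages exist for all imaginary $z$, and for real $z$ as long as $\Sigma^{-1}>z{\cal A}+z^2{\cal B}$.

Two checks are immediate. For $\Lambda=\lambda^at^a$ with constant $\lambda^a$ we have $M=C\lambda^2$. Then ${\cal B}=0$ and ${\cal A}=\lambda[\Gamma+i(K-K^\dagger)]=0$, so the noise conserves color in every cumulant. For $\Lambda$ proportional to the unit matrix $Y=0$, so colorless quantities receive no direct noise at this order.

We now let $N$ be isotropic, but otherwise arbitrary, with $\int_kC|dN/d\epsilon|<\infty$. The screening mass and the effective temperature \cite{amy} are
\[
m_D^2=-g^2\!\int_kC\,\frac{dN}{d\epsilon},\qquad
T_*=\frac{g^2}{m_D^2}\int_kCh .
\]
The departure from equilibrium is measured by
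\begin{equation}
\Delta(k)=-T_*\frac{dN}{d\epsilon}-h,\qquad\int_kC\Delta=0 .
\label{Delta}
\end{equation}
In equilibrium $T_*=T$ and $\Delta=0$. The matrices $S$ and $K$ are now diagonal, with one longitudinal and two equal transverse entries \cite{review}. With $x=\omega/q$,
\begin{equation}
\begin{split}
&S_l=\pi m_D^2T_*/q,\qquad S_t=\tfrac12(1-x^2)S_l,\\
&K_l=q^2+m_D^2\,\ell(x),\\
&K_t=\omega^2-q^2-\tfrac12m_D^2[1-(1-x^2)\ell(x)],\\
&\ell(x)=1-\frac x2\ln\frac{1+x}{1-x}+\frac{i\pi x}{2}.
\end{split}
\label{htl}
\end{equation}
We write $K=S(R+iw)$, where $R$ is real and diagonal and $w=\omega/2T_*$, and set $P=(R^2+w^2)^{-1}$. Let $L$, $U$ and $\hat M$ denote $S_\lambda$, $\langle C\Delta\lambda\rangle$ and $\langle hM\rangle$, each multiplied on both sides by $S^{-1/2}$. Since $\Gamma_\lambda=2w\langle C(h+\Delta)\lambda\rangle$, the determinant in (\ref{main}) equals
\begin{equation}
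\begin{split}
&{\cal D}(z)=\det(1-z\hat A-z^2\hat B),\\
&\hat A=P^{1/2}\bigl(i[L,R]+2wU\bigr)P^{1/2},\\
&\hat B=P^{1/2}\bigl(\hat M-L^2\bigr)P^{1/2}.
\end{split}
\label{iso}
\end{equation}

The color trace gives $\Tr\hat A=0$, so that $\kappa_1=0$. The next cumulant is $\kappa_2=\int_Q\Tr(\hat B+\frac12\hat A^2)$. The polarization blocks $L_{pp'}$ and $U_{pp'}$ are symmetric in $p,p'$, and $P_p+P_{p'}=P_pP_{p'}(R_p^2+R_{p'}^2+2w^2)$. Therefore
\[
\begin{split}
\Tr(\hat B+\tfrac12\hat A^2)={}&\Tr P\hat M
+2w^2\sum_{pp'}P_pP_{p'}\tr U_{pp'}^2\\
&-\sum_{pp'}P_pP_{p'}(R_pR_{p'}+w^2)\tr L_{pp'}^2 .
\end{split}
\]
We express this through the screened amplitude ${\cal M}=\sum_pe_pe'_p/K_p$, where a prime refers to the particle $k'$. It defines two kernels,
\[
\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}
=\int_Q(2\pi)^2\delta(v\cdot Q)\,\delta(v'\cdot Q)
\begin{pmatrix}|{\cal M}|^2\\ 2({\rm Im}\,{\cal M})^2\end{pmatrix}.
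\]
The first is the collision kernel of \cite{blaizot}, and $\gamma=\frac12g^4N_c\int_{k'}C'h'\Phi$ is the damping rate of a hard gluon. Using $1/K_p=P_p(R_p-iw)/S_p$ and $\tr\lambda\lambda'=N_c\lambda^a\lambda'^a$, we obtain
\begin{equation}
\begin{split}
\kappa_2={}&\frac{2\gamma}{N_c}\int_kh\tr\bigl(\Lambda[t^b,[t^b,\Lambda]]\bigr)\\
&-g^4N_c\!\int_k\!\int_{k'}\!CC'\lambda^a\lambda'^a
\bigl(\Phi\,hh'-\Psi\,\Delta\Delta'\bigr).
\end{split}
\label{k2}
\end{equation}
A color multiplet orthogonal to the $t^a$ has only the first term, in which the double commutator is its quadratic Casimir. For the component $y^at^a$, Eq.\,(\ref{k2}) means
\begin{widetext}
\begin{equation}
\av{y^a(k,X)\,y^b(k',X')}=\delta^{ab}\,\delta^{(4)}(X-X')
\Bigl\{\frac{2\gamma h}{C}\,\delta_{kk'}
-g^4N_c\,\Phi({\bf v}\cdot{\bf v}')\,hh'
+g^4N_c\,\Psi({\bf v}\cdot{\bf v}')\,\Delta\Delta'\Bigr\}.
\label{yy}
\end{equation}
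\end{widetext}
For gluons in equilibrium $C=N_c$, $h=-T\,dN/d\epsilon$ and $\Delta=0$. Averaging $y$ over the two helicities halves the first term. Equation (\ref{yy}) then coincides with Eq.\,(4) of \cite{markov}, which is thus derived microscopically and with the full kernel $\Phi$.

The last term of (\ref{yy}) is new. It is missed if the noise is attributed to independent binary collisions \cite{kadomtsev,kogan}, whose rate is proportional to $\Phi hh'$. It is a nonnegative quadratic form, analogous to the bunching noise of thermal light \cite{beenakker}, and it is as large as the other terms. Indeed, at $|\omega|\ll q\ll m_D$ one has $K_t\simeq(S_t/2T_*)(i\omega-\nu)$, where
\[
\nu=\frac{4q^3}{\pi m_D^2}
\]
is the relaxation rate of a magnetic mode \cite{asy0}. The functions $1/(\omega^2+\nu^2)$ and $2\omega^2/(\omega^2+\nu^2)^2$ have the same integral over $\omega$. Hence the two kernels share their logarithm,
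\[
\Psi\simeq\Phi\simeq\frac{2}{\pi^2m_D^2}\,
\frac{({\bf v}\cdot{\bf v}')^2}{\sqrt{1-({\bf v}\cdot{\bf v}')^2}}\,
\ln\frac{m_D}{\mu}.
\]
By (\ref{Delta}), the new term disappears on integration with the weight $C\epsilon^2d\epsilon$ and summation over species. The noise in B\"odeker's equation thus keeps its equilibrium form, with $T$ replaced by $T_*$. The new term appears in the other moments in $|{\bf k}|$.

Before turning to the higher cumulants we need bounds on (\ref{iso}). Below, $c$ denotes constants independent of $Q$, $z$ and $\mu$. The matrices $L$, $U$ and $\hat M$ are normalized averages of bounded matrices, so they are bounded uniformly in $Q$. Also $\|RP^{1/2}\|\le1$ and $\|wP^{1/2}\|\le1$. Hence
\[
\|\hat A\|^2\le c\|P\|,\qquad\|\hat B\|\le c\|P\|.
\]
Since ${\rm Re}\,\ell\le1$, Eq.\,(\ref{htl}) gives $R_t\le-\nu/2T_*$. For $|x|\le\frac12$ we have ${\rm Re}\,\ell>\frac12$, and otherwise $|w|>q/4T_*$. In both cases $P_l\le(2\pi T_*/q)^2$. It follows that
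\begin{equation}
\|P\|\le\frac{c\,T_*^2}{\omega^2+\nu^2}\qquad(q<m_D).
\label{Pbound}
\end{equation}
For $q>m_D$ one has ${\rm Re}\,K_l\ge q^2/2$ outside the layer $1-|x|<2e^{-q^2/m_D^2}$. Thus $\|P\|$ is $O(q^{-6})$ outside this layer and $O(q^{-2})$ inside it. It is bounded and integrable over $q>m_D$.

Let $z=i\xi$ with real $\xi$, so that $e^{{\cal V}H}$ is the characteristic function of $Y$. Put $\zeta=|\xi|\,\|P\|^{1/2}$. All eigenvalues of $1+\xi^2\hat B-i\xi\hat A$ have real part at least $1$ and modulus at most $c(1+\zeta^2)$. We use these facts at large $\zeta$, and the Taylor series with $\Tr\hat A=0$ at small $\zeta$, to get
\begin{equation}
\begin{split}
&|\ln{\cal D}(i\xi)|\le c\ln(1+\zeta^2),\\
&\bigl|\ln{\cal D}(i\xi)-\xi^2\Tr(\hat B+\tfrac12\hat A^2)\bigr|\le c\,\zeta^3 .
\end{split}
\label{Dbound}
\end{equation}
The measure is flat in $\omega$ and $\nu$,
\begin{equation}
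\int_Q=\frac{m_D^2}{24\pi}\int\!\frac{d\Omega_{\bf q}}{4\pi}
\int_{\nu_\mu}^{\infty}\!d\nu\int_{-q}^{q}\frac{d\omega}{2\pi},
\quad\nu_\mu=\frac{4\mu^3}{\pi m_D^2}.
\label{measure}
\end{equation}
By (\ref{Pbound}) and (\ref{Dbound}), the integrand of (\ref{main}) is at most logarithmically singular at $\omega=\nu=0$. Consequently \emph{$H(i\xi)$ has a finite limit as $\mu\to0$ for every real $\xi$}, although the variance $\kappa_2$ diverges.

The magnetic region can be evaluated explicitly. Let $q\to0$ with $\omega/\nu$ and $z/\nu$ fixed. Then $x\to0$, $R_t\simeq-\nu/2T_*$, $P_l/P_t\to0$ and $R_lP_l^{1/2}\to1$. The blocks of (\ref{iso}) that survive are
\[
\hat A_{lt}=\hat A_{tl}^\dagger=-iP_t^{1/2}L_{lt},\qquad
\hat A_{tt}=2wP_tU_{tt},
\]
\[
\hat B_{tt}=P_t(\hat M_{tt}-L_{tt}^2-L_{tl}L_{lt}).
\]
Eliminating the longitudinal block of the determinant adds $\hat A_{tl}\hat A_{lt}$ to $\hat B_{tt}$, which cancels the last term. We are left with
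\begin{equation}
{\cal D}\to\det\frac{(\omega-2zT_*U_\perp)^2+\nu^2-4z^2T_*^2Z}{\omega^2+\nu^2}.
\label{limit}
\end{equation}
The matrices here have order $2(N_c^2-1)$ and depend only on the direction of ${\bf q}$:
\[
U_\perp=\{C\Delta\lambda\},\qquad
Z=\{hM\}-\{Ch\lambda\}^2+U_\perp^2\ \ge U_\perp^2,
\]
\[
\{f\}_{ij}=\frac{2\int_k\delta({\bf q}\cdot{\bf v})\,e_ie_jf}
{\int_k\delta({\bf q}\cdot{\bf v})\,Ch},\qquad i,j=1,2 .
\]

For the closed formulas (\ref{Hmu})--(\ref{finite}) we suppose that $U_\perp$ commutes with $Z$. This is true for every $\Lambda$ in equilibrium. In any isotropic state it is true if $\lambda$ depends on ${\bf v}$ alone, or if $\Lambda=\theta_s(\epsilon)t^3$. At $z=i\xi$ each eigenvalue of the numerator in (\ref{limit}) then has the form $(\omega-i\alpha)(\omega+i\beta)$. The inequality $Z\ge U_\perp^2$ makes $\alpha$ and $\beta$ positive. With symmetric limits of integration,
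\[
\int\!\frac{d\omega}{2\pi}\,
\ln\frac{(\omega-i\alpha)(\omega+i\beta)}{\omega^2+\nu^2}
=\frac{\alpha+\beta}{2}-\nu ,
\]
and so
\begin{equation}
\int\!\frac{d\omega}{2\pi}\ln{\cal D}(i\xi)\to
\Tr\Bigl(\sqrt{\nu^2+4\xi^2T_*^2Z}-\nu\Bigr).
\label{omega}
\end{equation}

Now we measure $\omega$ and $\nu$ in units of $|\xi|T_*$ and let $\xi\to0$ at fixed $\nu_\mu/|\xi|$. The region $q>m_D$ contributes $O(|\xi|^3)$ to $H(i\xi)+\frac12\kappa_2\xi^2$. In the remaining region, (\ref{Pbound}) and the second bound (\ref{Dbound}) give an integrable majorant proportional to $(\omega^2+\nu^2)^{-3/2}$. The limit may therefore be taken under the integral. Subtracting from (\ref{omega}) its term of order $\xi^2$ and integrating over $\nu$, we find
\begin{equation}
\begin{split}
H(i\xi)={}&-\tfrac12\kappa_2\xi^2+\frac{m_D^2\nu_\mu^2}{48\pi}\,
\overline{\Tr J(\rho)}+o(\xi^2),\\
J(\rho)={}&\frac{\rho^2-1}{2}\ln\frac{1+\rho}{2}-\frac{(\rho-1)^2}{4}.
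\end{split}
\label{Hmu}
\end{equation}
Here $\rho=(1+4\xi^2T_*^2Z/\nu_\mu^2)^{1/2}$, and the bar is the average over the directions of ${\bf q}$.

The same argument applies to each $\kappa_n$ with $n\ge3$, because its integrand is bounded by $c\|P\|^{n/2}$. Expanding the root in (\ref{omega}), we obtain for $\mu/m_D\to0$ and $n\ge2$
\begin{equation}
\kappa_{2n}\simeq\frac{(2n)!\,(2n-2)!}{n!\,(n-1)!\,(n-1)}\,
\frac{m_D^2T_*^{2n}}{48\pi\,\nu_\mu^{2n-2}}\;\overline{\Tr Z^n}.
\label{k2n}
\end{equation}
The odd cumulants lack the corresponding leading power, $\kappa_{2n-1}=o(\nu_\mu^{3-2n})$. For comparison, $\kappa_2\simeq(m_D^2T_*^2/4\pi)\,\overline{\Tr Z}\,\ln(m_D/\mu)$.

As an example, take the noise of the color current, $\Lambda=v_zt^3$. Then $Z=(T^3)^2\otimes{\rm diag}(\frac34,\frac14)\sin^2\vartheta$, where $\vartheta$ is the polar angle of ${\bf q}$. With $\tr(T^3)^4=(N_c+6)/4$ this gives
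\[
\kappa_2\simeq\frac{N_cm_D^2T_*^2}{6\pi}\ln\frac{m_D}{\mu},\quad
\kappa_4\simeq\frac{\pi(N_c+6)}{384}\,\frac{m_D^6T_*^4}{\mu^6}.
\]

Independent collisions would make all even cumulants comparable to $\kappa_2$. Equation (\ref{k2n}) exceeds this estimate by powers of $T_*/\nu_\mu\gg1/g$, the occupation number of the slowest eliminated mode. Color is thus transferred in large bunches. Up to logarithms, the excess kurtosis of $Y$ is $\kappa_4/({\cal V}\kappa_2^2)\sim1/({\cal V}\mu^3\nu_\mu)$. The Gaussian approximation of \cite{bodeker1} therefore holds for ${\cal V}\mu^3\nu_\mu\gg1$, but its accuracy is set by the separation scale rather than by $gT$. The coefficients in (\ref{k2n}), like all power divergences, depend on the form of the cutoff, which is sharp here.

The cutoff can be removed from the characteristic function altogether. We choose $\nu_\mu=|\xi|T_*$ in (\ref{Hmu}) and add the strip $0<\nu<\nu_\mu$. In this strip the first bound (\ref{Dbound}) justifies the use of (\ref{omega}). For $b>0$,
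\[
\begin{split}
&\int_0^\infty\!d\nu\Bigl[\sqrt{\nu^2+b^2}-\nu
-\frac{b^2}{2\nu}\,\Theta(\nu-\nu_\mu)\Bigr]\\
&\qquad=\frac{b^2}{4}\Bigl(1+\ln\frac{4\nu_\mu^2}{b^2}\Bigr),
\end{split}
\]
where $\Theta$ is the step function. With $b^2=4\xi^2T_*^2Z$ this yields
\begin{equation}
\begin{split}
H(i\xi)\big|_{\mu=0}={}&-\frac{\xi^2}{2}\Bigl[\kappa_2(\mu_\xi)
+\frac{m_D^2T_*^2}{24\pi}\,\overline{\Tr Z(1-\ln Z)}\Bigr]\\
&+o(\xi^2).
\end{split}
\label{finite}
\end{equation}
Here $\kappa_2(\mu_\xi)$ is the variance (\ref{k2}) taken at the cutoff
\[
\mu_\xi=\Bigl(\frac{\pi}{4}\,m_D^2T_*|\xi|\Bigr)^{1/3}.
\]
The magnetic mass, which has to be supplied from outside in the correlator of \cite{markov}, is thus replaced by a calculated scale. The logarithm $\ln(m_D/\mu)$ turns into $\frac13\ln(m_D/T_*|\xi|)$. The same law $\xi^2\ln|\xi|$ is familiar from Moli\`ere's theory of multiple scattering \cite{moliere}. For $\Lambda\sim1$ and $T_*\sim T$, the scale $\mu_\xi$ lies in the perturbative magnetic range when $g^4\ll|\xi|\ll g$, up to logarithms. For smaller $\xi$, and in particular for the variance itself, the ultrasoft fields must be treated nonperturbatively.

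Finally, we show that the same determinant contains the collision term. We add to the equilibrium background a small homogeneous colored part $\delta N=h\chi^a(k)t^a$. We assume that it preserves stability and that $\int_kChv^\mu\chi^a=0$, so that no mean field is generated. We take $\chi^at^a$ and $\Lambda=\lambda^at^a$ in one Cartan subalgebra.

The equation for $\psi$ gains the term $-ig[v\cdot a,\delta N]$. This replaces $r$ in (\ref{psi}) by $r-h\chi$, where $\chi=\chi^aT^a$. We keep all orders in $\chi T/\omega$ and neglect the change of (\ref{free}), which is of relative order $\chi$. The new principal value term in (\ref{Y1}) also cancels, because $\lambda\chi$ is symmetric and $1/v\cdot Q$ is odd. Hence (\ref{main}) remains valid with
\[
\Gamma=S_{2w-\chi},\qquad\Gamma_\lambda=S_{\lambda(2w-\chi)}.
\]
We denote its value at $z=1$ by $H[\chi;\lambda]$. The part linear in $\lambda$ is the mean of $Y/{\cal V}$, that is, the nonlinear collision term.

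On a common color eigenvector, $\lambda$ and $\chi$ are real functions of $k$, and $K_R$ is a real symmetric $3\times3$ matrix. Put $\sigma=\lambda-\chi/2$. Then $K+iS_\lambda=K_R+iS_\sigma+iwS$ and $\lambda(2w-\chi)+\lambda^2=(\sigma+w)^2-(w-\chi/2)^2$. Equation (\ref{AB}) now gives
\[
\begin{split}
&\Sigma^{-1}-{\cal A}-{\cal B}\\
&\ =(K^\dagger-iS_\lambda)S^{-1}(K+iS_\lambda)-\Gamma_\lambda-S_{\lambda^2}\\
&\ =(K_R-iS_\sigma)S^{-1}(K_R+iS_\sigma)-S_{\sigma^2}+S_{(w-\chi/2)^2}.
\end{split}
\]
Under $\sigma\to-\sigma$ this Hermitian matrix goes into its complex conjugate, which has the same eigenvalues. Since $\Sigma$ does not depend on $\lambda$, we conclude that
\begin{equation}
H[\chi;\lambda]=H[\chi;\chi-\lambda].
\label{sym}
\end{equation}
This is the color analogue of the detailed balance symmetry of \cite{feliachi}.

The part of (\ref{sym}) bilinear in $\lambda$ and $\chi$ states that $\kappa_1=-\frac12\kappa_2(\lambda,\chi)$, where $\kappa_2(\lambda,\chi)$ is the symmetric bilinear form associated with (\ref{k2}). Explicitly,
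\[
\av{y^a}=-\gamma\,\delta N^a(k)
+\tfrac12g^4N_c\,h\!\int_{k'}C'\,\Phi\;\delta N^a(k').
\]
For gluons this is the collision operator of \cite{blaizot}. Its connection with $\kappa_2$ is Kadomtsev's relation, the starting point of \cite{markov}. The higher orders of (\ref{sym}) tie the nonlinear corrections to the collision term to the higher cumulants of the noise. In particular $H[\chi;\chi]=0$, and Jensen's inequality gives $\int_kC\chi^a\av{y^a}\le0$. Thus the full nonlinear collision term does not decrease the entropy $-\frac12\int_kC(\delta N^a)^2/h$. We have not treated colored backgrounds that carry a current or do not commute with $\Lambda$. In the latter case the principal value term in (\ref{Y1}) survives.

\begin{thebibliography}{99}
\bibitem{review} J.-P. Blaizot and E. Iancu, Phys. Rep. {\bf 359}, 355 (2002).
\bibitem{linde} A.D. Linde, Phys. Lett. B {\bf 96}, 289 (1980).
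\bibitem{bodeker1} D. B\"odeker, Phys. Lett. B {\bf 426}, 351 (1998); Nucl. Phys. B {\bf 559}, 502 (1999).
\bibitem{asy} P. Arnold, D.T. Son, and L.G. Yaffe, Phys. Rev. D {\bf 59}, 105020 (1999).
\bibitem{litim1} D.F. Litim and C. Manuel, Phys. Rev. Lett. {\bf 82}, 4981 (1999); Nucl. Phys. B {\bf 562}, 237 (1999).
\bibitem{litim2} D.F. Litim and C. Manuel, Phys. Rev. D {\bf 61}, 125004 (2000).
\bibitem{blaizot} J.-P. Blaizot and E. Iancu, Nucl. Phys. B {\bf 557}, 183 (1999); {\bf 570}, 326 (2000).
\bibitem{nllo} P. Arnold, hep-ph/9912307; P. Arnold and L.G. Yaffe, Phys. Rev. D {\bf 62}, 125014 (2000); D. B\"odeker, hep-ph/0205202.
\bibitem{markov} Yu.A. Markov and M.A. Markova, hep-ph/0506282.
\bibitem{kadomtsev} B.B. Kadomtsev, Sov. Phys. JETP {\bf 5}, 771 (1957).
\bibitem{rocha} G. Soares Rocha, L. Gavassino, and N. Mullins, arXiv:2405.10878.
\bibitem{abe} Y. Abe and K. Nishii, arXiv:2605.22822.
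\bibitem{amoretti} A. Amoretti and D.K. Brattan, arXiv:2609.12050.
\bibitem{feliachi} O. Feliachi and F. Bouchet, arXiv:2105.05644.
\bibitem{levitov} L.S. Levitov and G.B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{beenakker} C.W.J. Beenakker, Phys. Rev. Lett. {\bf 81}, 1829 (1998).
\bibitem{alm} P. Arnold, J. Lenaghan, and G.D. Moore, JHEP {\bf 08}, 002 (2003).
\bibitem{mrow} S. Mr\'owczy\'nski, Phys. Rev. D {\bf 77}, 105022 (2008).
\bibitem{amy} P. Arnold, G.D. Moore, and L.G. Yaffe, JHEP {\bf 01}, 030 (2003).
\bibitem{kogan} Sh.M. Kogan and A.Ya. Shul'man, Sov. Phys. JETP {\bf 29}, 467 (1969).
\bibitem{asy0} P. Arnold, D.T. Son, and L.G. Yaffe, Phys. Rev. D {\bf 55}, 6264 (1997).
\bibitem{moliere} G. Moli\`ere, Z. Naturforsch. A {\bf 3}, 78 (1948); H.A. Bethe, Phys. Rev. {\bf 89}, 1256 (1953).
\end{thebibliography}

\end{document}
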